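\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{defi}[theorem]{\sc Definition}
\newtheorem{result}[theorem]{\sc Result}
\numberwithin{equation}{section}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\LS}{\mathcal{L}_S}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}

\title{Resolving sets in finite projective planes and spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resolving set of a graph is a set of vertices whose distances identify every vertex, and the metric dimension is the least size of such a set. H\'eger and Tak\'ats proved that the point-line incidence graph of a projective plane of order $q\geq23$ has metric dimension $4q-4$, and that all resolving sets of this size contain a certain configuration of $4q-6$ points and lines.

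We extend this in two directions. First, the same configuration occurs in every resolving set of size at most $4q+\sqrt q-40$, and in $\PG(2,q)$, $q$ prime, up to size $9q/2-1000$. Apart from the additive constants, these bounds are sharp for squares and for primes, respectively. Second, for every prime power $q$ and every $n\geq200$, the point-line incidence graph of $\PG(n,q)$ has metric dimension exactly $\lceil 2(q^n+\dots+q)/(q+2)\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

Background on metric dimension can be found in \cite{BC}. The graphs of this paper are incidence graphs: the vertices are the points and the lines of a finite projective plane or space $\Pi$, and a point is adjacent to the lines through it.

\begin{defi}
A set $S$ of points and lines is a \emph{resolving set} of $\Pi$ if any two vertices of the incidence graph have different distances from some element of $S$. The least size of a resolving set is the \emph{metric dimension} $\mu(\Pi)$.
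\end{defi}

We write $[P]$ for the set of lines through a point $P$, and $[\ell]$ for the set of points of a line $\ell$.

\begin{defi}
In a plane of order $q$, let two lines $e,f$ meet in $P$, and let $R\in[e]\setminus\{P\}$. A \emph{skeleton} consists of all but one of the elements of each of the four sets
\[[f]\setminus\{P\},\qquad [e]\setminus\{P,R\},\qquad [P]\setminus\{e,f\},\qquad [R]\setminus\{e\}.\]
Thus it has $4q-6$ elements.
\end{defi}

\begin{result}[H\'eger, Tak\'ats \cite{HT}]\label{HT}
If $\Pi$ is a projective plane of order $q\geq23$, then $\mu(\Pi)=4q-4$, and every resolving set of size $4q-4$ contains a skeleton.
\end{result}

The metric dimension for smaller orders was later found by H\'eger, Szil\'ard and Tak\'ats \cite{HST}. In Section \ref{planes} we show that the structure in Result \ref{HT} persists well above the minimum. A stability question of this kind was studied for dominating sets by H\'eger and Nagy \cite{HN}.

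\begin{theorem}\label{stab}
Let $S$ be a resolving set of a projective plane $\Pi$ of order $q$. Then $S$ contains a skeleton if
\begin{itemize}
\item[(a)] $|S|\leq4q+\sqrt q-40$, or
\item[(b)] $\Pi=\PG(2,q)$, $q$ is a prime and $|S|\leq 9q/2-1000$.
\end{itemize}
\end{theorem}

For $q\geq11$, $\PG(2,q)$ has a resolving set without a skeleton of size $4q+\sqrt q+2$ if $q$ is a square, and of size $(9q+5)/2$ if $q$ is a prime (Remark \ref{sharp}). So for these planes only the additive constants, which we have not optimized, can be improved.

In higher dimensions, Bartoli, Kiss, Marcugini and Pambianco \cite{BKMP} proved that $\mu(\PG(n,q))$ is asymptotically $2q^{n-1}$ for fixed $n\geq3$. Put
\[m(n,q)=\left\lceil\frac{2(q^n+q^{n-1}+\dots+q)}{q+2}\right\rceil.\]
In Sections \ref{spaces} and \ref{cons} we obtain the exact value in all but finitely many dimensions, with no restriction on $q$.

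\begin{theorem}\label{exact}
For every prime power $q$ and every $n\geq200$ we have $\mu(\PG(n,q))=m(n,q)$. This value is attained by a set of lines.
\end{theorem}

We do not settle the dimensions $3\leq n<200$. For these we have the following estimate, whose error is smaller than the second term $-2q^{n-2}$ of $m(n,q)$ for odd $n\geq7$ and even $n\geq10$, as $q\to\infty$.

\begin{theorem}\label{approx}
Let $n\geq3$. Then $0\leq\mu(\PG(n,q))-m(n,q)\leq3q^{(n+1)/2}$ if $n$ is odd, and $0\leq\mu(\PG(n,q))-m(n,q)\leq3q^{(n+4)/2}$ if $n$ is even.
\end{theorem}

The lower bound is the usual count for separating systems, which goes back to Katona \cite{Katona}; compare \cite{HT,BKMP}. To attain it, we partition almost the whole space into hyperbolic quadrics with one point removed.

As in \cite{HT}, the elements of a given set $S$ are called \emph{inner}, other points and lines are \emph{outer}, and $\PS$ and $\LS$ are the sets of inner points and inner lines. A $t$-secant of a point set is a line meeting it in exactly $t$ points. A \emph{solid} is a three-dimensional projective subspace.

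\section{Small resolving sets in finite projective planes}\label{planes}

Put $\kappa=\sqrt q-40$ in case (a) of Theorem \ref{stab}, and $\kappa=q/2-1000$ in case (b). Throughout this section $S$ is a resolving set with $|S|\leq4q+\kappa$.

For $t\in\{1,2\}$, call a point set $B$ \emph{almost $t$-blocking} if at most $5q$ lines meet it in fewer than $t$ points. These lines are \emph{exceptional}. Write $|B|=tq+\beta$ and $i_\ell=|[\ell]\cap B|$. The standard equations give
\begin{equation}\label{std}
\sum_\ell(i_\ell-t)=\beta(q+1)-t,\qquad
\sum_\ell(i_\ell-t)^2=(\beta-t)^2+q(|B|-t^2).
\end{equation}
The negative terms of the first sum add up to at least $-10q$. Hence $\beta\geq-9$, and if $\beta\leq q$, then
\begin{equation}\label{pos}
\sum_{i_\ell>t}(i_\ell-t)\leq(\beta+11)q.
\end{equation}
Take a point outside $B$ on an $x$-secant. The other $q$ lines through it carry $tq-(x-\beta)$ points of $B$. Summing over these points, we get
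\begin{equation}\label{sec}
(q+1-x)(x-\beta)\leq10q.
\end{equation}
This is the count used for the secants in \cite{HT}.

Distinct outer lines meet $\PS$ in distinct sets, so at most $|S|+1$ lines contain fewer than two inner points. As $|S|+2\leq5q$, the set $\PS$ is almost $2$-blocking, and $\PS\setminus[e]$ is almost $1$-blocking for every line $e$. In particular $|\PS|\geq2q-9$, and dually $|\LS|\geq2q-9$. Therefore $\kappa\geq-18$, which means $q\geq484$ in case (a) and $q\geq1964$ in case (b).

In case (b) we adapt the lacunary polynomial method of Blokhuis \cite{Blokhuis} and Ball \cite{Ball} to the presence of exceptional lines. We need the following.

\begin{result}[\cite{Bruen,BS}]\label{null}
If $H\in\GF(q)[X,Y]$ has a zero of multiplicity at least $t$ at every point of $\GF(q)^2$, then $H=\sum_{i=0}^tF_i\,(X^q-X)^i(Y^q-Y)^{t-i}$ with $\deg F_i\leq\deg H-tq$.
\end{result}

\begin{proposition}\label{long}
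If $B$ is almost $t$-blocking and $\beta\leq\kappa+28$, then some line contains at least $q-19$ points of $B$.
\end{proposition}

\begin{proof}
\textbf{Case (a).} Here $\beta\leq\sqrt q-12$. For $\beta+11\leq x\leq q-10$ the left side of \eqref{sec} is at least $11(q-10-\beta)>10q$. So if the assertion fails, then $i_\ell\leq\beta+10$ for all $\ell$. By \eqref{std} and \eqref{pos},
\[q(q-10)\leq\sum_\ell(i_\ell-t)^2\leq(\beta+10)(\beta+11)q+20q\leq q(q-3\sqrt q+22),\]
which contradicts $q\geq484$.

\textbf{Case (b).} Here $\beta\leq q/2-972$, so by \eqref{pos} there are at least $q^2/2$ $t$-secants. At most $q/10$ points of $B$ lie on $50$ or more exceptional lines, and at most $q^2/5$ lines pass through these points. Since $|B|\leq3q$, some $P\in B$ lies on fewer than $50$ exceptional lines and on at least $q/10>190$ $t$-secants. Choose coordinates so that $P=(0:0:1)$ and $[1:0:0]$ is a $t$-secant, and let
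\[\Phi(X,Y)=\prod_{(x:y:z)\in B\setminus\{P\}}(xX+yY+z).\]
Let $J$ be the ideal of those $C\in\GF(q)[X,Y]$ for which $C\Phi$ has a zero of multiplicity at least $t$ at every point of $\GF(q)^2$. It is defined by at most $15q$ linear conditions, at most three for each exceptional line. So a nonzero $C\in J$ of least degree $c$ has $c\leq D:=\lfloor q/4\rfloor$.

We claim that $C$ divides every $C'\in J$ of degree at most $D$. Expand $C\Phi$ and $C'\Phi$ by Result \ref{null}, with coefficients $F_i$ and $F_i'$. Then
\[\sum_i(C'F_i-CF_i')(X^q-X)^i(Y^q-Y)^{t-i}=0.\]
The coefficients have degree less than $\beta+2D<q$, so divisibility by $X^q-X$ shows successively that they are all zero. Thus $C/\gcd(C,C')$ divides every $F_i$, whence $\gcd(C,C')\in J$. The minimality of $c$ proves the claim. Consequently
\[15q\geq\binom{D+2}2-\binom{D-c+2}2\geq\frac{cq}8,\]
so $c\leq120$. Now multiply $C$ by $X-\xi Y$ for each exceptional line $[\xi:1:0]$, keeping the notation $C$, $c$. Then $C\in J$ and $c\leq170$. Put $d=\beta+c$.

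Let $\varphi(X)$ be the homogeneous part of highest degree of $C\Phi$, evaluated at $Y=1$. It is the product of a nonzero polynomial of degree at most $c$ and of $\prod(xX+y)$. The multiplicity of $\xi$ as a root of the latter is the number of points of $B\setminus\{P\}$ on $[\xi:1:0]$. By Result \ref{null}, $\varphi=\sum_{i=0}^tf_iX^{iq}$ with $\deg f_i<d$. If $t=2$, then $\varphi$ vanishes on $\GF(q)$, so $f_0+f_1X+f_2X^2=0$. For both values of $t$ we obtain
\[\varphi=(X^q-X)^{t-1}(gX^q+h),\qquad \deg g<d,\quad\deg h\leq d.\]
Here $g\neq0$, because $\deg\varphi\geq|B|-t$. Dividing $g$ and $h$ by their greatest common divisor, we get a divisor $\psi=g_1X^q+h_1$ of $gX^q+h$ with $g_1,h_1$ coprime.

More than $c$ of the lines $[\xi:1:0]$ are $t$-secants, so $\psi$ does not vanish on all of $\GF(q)$. Thus $g_1X+h_1\neq0$. A root of $\psi$ in $\GF(q)$ of multiplicity $j$ is a root of $g_1X+h_1$, and a root of multiplicity at least $j-1$ of $g_1\psi'-g_1'\psi=g_1h_1'-g_1'h_1$. At most $c$ roots of $\psi$, counted with multiplicity, are outside $\GF(q)$. Hence $g_1h_1'\neq g_1'h_1$ would give $q+\deg g_1-c\leq2d+\deg g_1$, that is, $q\leq2\beta+3c$, which is false.

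So $g_1h_1'=g_1'h_1$, and coprimality gives $g_1'=h_1'=0$. As $q$ is a prime, $g_1$ and $h_1$ are constant, and $\psi$ has a root of multiplicity $q$ in $\GF(q)$. The corresponding line is an $x$-secant with $x\geq q-170$. Then $x-\beta\geq q/2$, and \eqref{sec} yields $x\geq q-19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We have $|\PS|\leq2q+\kappa+9$, so Proposition \ref{long} gives a line $e$ with at least $q-19$ inner points. Applied to $\PS\setminus[e]$, it gives a line $f$ with at least $q-19$ further inner points. Dually we find two points $P_1,P_2$. Call the elements of $S$ outside $[e]\cup[f]\cup[P_1]\cup[P_2]$ \emph{extra}. Their number is at most $\kappa+76<q/2-20$.

Let $P=e\cap f$. At least four lines of $[P]\setminus\{e,f\}$ are not extra and contain no extra point. They meet $\PS$ in the same set, so at least three of them are inner, and each of those passes through $P_1$ or $P_2$. Hence $P\in\{P_1,P_2\}$. Dually, $P_1P_2\in\{e,f\}$. So we may write $\{P_1,P_2\}=\{P,R\}$ and $e=PR$.

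Suppose that $Q,Q'$ are distinct outer points of $[f]\setminus\{P\}$. For each of the at least $q-21$ inner points $U\in[e]\setminus\{P,R\}$, one of $UQ$ and $UQ'$ must be extra or contain an extra point, since otherwise these two lines are not distinguished. An extra element serves at most two points $U$, so $q-21<q-40$, a contradiction. Taking $U$ on $f$, we see in the same way that $[e]\setminus\{P,R\}$ has at most one outer point. The statements for $[R]\setminus\{e\}$ and $[P]\setminus\{e,f\}$ are dual to these.
\end{proof}

\begin{remark}\label{sharp}\upshape
Let $B$ be a set meeting every line, let $e$ meet $B$ only in $P$, and let $R\in[e]\setminus\{P\}$. For $S=B\cup[e]\cup[P]\cup[R]$, every outer line has two inner points and every outer point is on two inner lines. So $S$ is a resolving set of size $|B|+3q+1$. In $\PG(2,q)$ we may take for $B$ a Baer subplane ($q$ square, $|B|=q+\sqrt q+1$) or a projective triangle ($q$ odd, $|B|=3(q+1)/2$); see \cite{Hirschfeld}. A line other than $e$ then has at most $\sqrt q+2$, respectively $(q+5)/2$, inner points. Thus $S$ contains no skeleton if $q\geq11$.
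\end{remark}

\section{Resolving sets in $\PG(n,q)$}\label{spaces}

From now on $n\geq3$, $k=q+1$ and $m=m(n,q)$. We denote by $v$ the number of points of $\PG(n,q)$ and by $V$ the underlying vector space.

Two lines are at distance two if they meet, and at distance four otherwise. Call two outer lines \emph{twins} if they contain the same inner points and meet the same inner lines. A nonempty set $S$ is resolving if and only if there are no twins and distinct outer points lie on distinct sets of inner lines.

\begin{proposition}\label{lower}
$\mu(\PG(n,q))\geq m$.
\end{proposition}
\begin{proof}
For a resolving set $S$, at most one outer point is on no inner line, and at most $|\LS|$ are on exactly one. Hence $k|\LS|\geq2(v-1-|\PS|)-|\LS|$, so $(q+2)|S|\geq2(v-1)$.
\end{proof}

\begin{defi}
A \emph{cell} is a point set $X$ together with a set of lines contained in $X$, no three of them coplanar, with the following properties. Every point of $X$ is on one or two of the lines, and is called \emph{simple} or \emph{double} accordingly. Every line has at most one simple point. The \emph{waste} of the cell is the number of its lines with no simple point.
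\end{defi}

Counting incidences in a cell with $l$ lines and waste $w$ gives
\begin{equation}\label{cell}
(q+2)l=2|X|+w.
\end{equation}
For a double point $P$, let $\pi_P$ be the plane of the two lines of the cell through $P$.

By a \emph{grid} we mean a hyperbolic quadric of a solid. Its two reguli consist of $k$ \emph{rows} and $k$ \emph{columns}. A \emph{tile} is a grid with one point, the \emph{puncture}, removed. With the $2q$ rows and columns that miss the puncture, a tile is a cell of waste zero on $k^2-1=q(q+2)$ points.

A \emph{$j$-cube} is a point set parametrized bijectively by $U^j$, where $|U|=k$, so that varying any one coordinate gives a line. Varying two coordinates gives a grid, called a \emph{face}. A subset of a cube is \emph{tileable} if it is a disjoint union of tiles lying in faces. The next lemma is essentially \cite[Proposition 5]{GLT}.

\begin{lemma}\label{one}
A cube of even dimension with any one point removed is tileable. Any cube becomes tileable after the removal of at most $k$ points, one of which may be prescribed.
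\end{lemma}
\begin{proof}
Let $Q=U^2$. The sets $\{(x_1,\dots,x_{i-1})\}\times(Q\setminus\{x_i\})\times\{y\}$, with $1\leq i\leq h$ and $y\in Q^{h-i}$, partition $Q^h\setminus\{x\}$. A cube of odd dimension is a disjoint union of $k$ cubes of even dimension.
\end{proof}

Let $F=\GF(q^2)$, $\bar x=x^q$, $N(x)=x\bar x$ and $U=\{u\in F:N(u)=1\}$. If a subspace of $V$ is identified with $F^{r+1}$, with coordinates $x_0,\dots,x_r$, then its points with $x_0\neq0$ form a \emph{sector}. They correspond bijectively to the tuples $(u,z_1,\dots,z_r)\in U\times F^r$, where $u=\bar x_0/x_0$ and $z_i=x_i/x_0$.

Fixing all the norms $N(z_i)$ divides the sector into $q^r$ cubes. Indeed, write $z_i=\gamma_iu_i$ for the nonzero $z_i$, with $\gamma_i$ fixed and $u_i\in U$, and define $u_0$ by $u=u_0\prod u_i$. Varying $u_0$ keeps all $x_h/x_0$ constant. Varying $u_i$ keeps $x_i/\bar x_0$ and the other $x_h/x_0$ constant. In both cases we get a line.

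The faces of these cubes, and the tiles in them, are called \emph{standard}. The solid of the face in which $u_0,u_i$ vary, respectively $u_i,u_j$ vary ($0<i<j$), is parametrized by $(x,y)\in F^2$ as
\begin{equation}\label{solid}
x_0=x,\ x_i=y,\qquad\text{respectively}\qquad x_0=x,\ x_i=y,\ x_j=\lambda\bar y,
\end{equation}
with $x_h=z_hx$ for the remaining $h$. Here $\lambda\neq0$ and the $z_h$ are constants. (In the second case $x_ix_j$ is a constant multiple of $N(x_0)$ on the face, hence of $N(x_i)$.) The face has equation $N(y)=cN(x)$ for some $c\neq0$. Its rows are $y=\alpha x$ and its columns are $y=\alpha\bar x$, where $N(\alpha)=c$.

A family of sectors is \emph{good} if, of any two of them, one is disjoint from the span of the other. A point is \emph{regular} if it lies in a sector, all its coordinates there are nonzero, and it is in the span of no other sector.

We recall a well-known partition (see \cite{Beu}). If $d\leq d'$ and $K_0$ is a $d$-dimensional subspace of $K=\GF(q^{d'})$, then the points of $K_0\oplus K$ are partitioned by the subspaces
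\begin{equation}\label{part}
0\oplus K\qquad\text{and}\qquad\{(x,\lambda x):x\in K_0\},\quad\lambda\in K.
\end{equation}

\begin{lemma}\label{cubes}
$\PG(n,q)$ can be partitioned into a good family of sectors and, for even $n$, a plane. Counting the points of this plane as $0$-cubes, we get fewer than $2q^{(n-1)/2}$ cubes for odd $n$ and fewer than $2q^{n/2+1}$ for even $n$. Any one given point can be made regular, in a cube of dimension at least $n/2-1$.
\end{lemma}
\begin{proof}
Take $W\leq V$ of codimension $2$ if $n$ is odd and $5$ if $n$ is even, and identify it with $F^r$. The quotient space is a line, or by \eqref{part} a disjoint union of a plane and $q^3$ lines. The preimage $F\oplus W$ of each line gives a sector. What remains is a subspace of codimension two, and we repeat the step until nothing or a plane is left. The family obtained is good, and the number of cubes is $1+q+\dots+q^{(n-1)/2}$, respectively $1+q+\dots+q^{n/2+1}$. A point of a sector of the first step with no zero coordinate is regular and lies in an $(r+1)$-cube. A collineation takes it to the given point.
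\end{proof}

From now on all standard faces come from one good family.

\begin{lemma}\label{same}
Let a line $\ell$ lie in the solids of two standard faces $G,G'$, meet both faces, and not be contained in $G$. Then the two solids coincide, and so do their parametrizations \eqref{solid}.
\end{lemma}
\begin{proof}
As the family is good, $G$ and $G'$ are in the same sector. Since $\ell$ meets $G$ but is not contained in it, $N(y)$ is not a constant multiple of $N(x)$ on $\ell$. So the set $\{i\}$ or $\{i,j\}$ in \eqref{solid} consists of exactly those $h$ for which $N(x_h)$ is not a constant multiple of $N(x_0)$ on $\ell$. In particular $\ell\not\subset G'$, and $G'$ has the same index set. The constants $\lambda$ and $z_h$ of both solids can be read off from a point of $\ell\cap G$.
\end{proof}

\begin{proposition}\label{res}
Suppose that the points are partitioned into a regular point $O$, a set $I$, and cells. Let the cells be standard tiles, other tiles called \emph{links}, and at most one further cell $X_0$. Assume the following.
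\begin{itemize}
\item[L1] If $P$ is a double point of a link, then $O\notin\pi_P$, and no line of $\pi_P$ through $P$ lies in the solid of another tile.
\item[L2] If a plane is spanned by three points of $X_0$, then it misses $O$, and none of its lines lies in the solid of a tile.
\item[L3] If two skew lines are contained in $X_0$ but are not lines of this cell, then some line of the cell meets exactly one of them.
\end{itemize}
Then $I$ and the lines of the cells form a resolving set.
\end{proposition}

\begin{proof}
The points are distinguished by the definition of a cell. Suppose that $a$ and $b$ are twins. Their symmetric difference contains no point of $I$.

First let $a$ and $b$ meet, with $O\notin b\setminus a$. The inner lines through the $q$ points of $b\setminus a$ lie in the plane $\langle a,b\rangle$. They meet pairwise, so they belong to one cell, and there are at most two of them. Hence $q=2$ and both points of $b\setminus a$ are simple. The two lines meet $a\setminus b$ in double points, and as the plane contains no third inner line, they meet it in the same point $P$. The other point of $a\setminus b$ is then on no inner line, so it is $O$. Thus $O\in\pi_P$, and by L1 and L2 the cell is a standard tile. Now $O$ lies in its solid but not on its face. For $q=2$ this means $x=0$ or $y=0$, contrary to regularity.

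So $a$ and $b$ are skew, and all their points except possibly $O$ lie in cells. Consider only the cells meeting $a\cup b$. Each has a line meeting both $a$ and $b$, and so has a double point on $a\cup b$. If $P\in a$ is double, then its cell has two points of $b$, and $b\subset\pi_P$. This gives:
\begin{itemize}
\item[$(\star)$] if $P\in a$ is double and another tile $X'$ contains two points of $a$, then for $P'\in X'\cap b$ the line $PP'$ lies in $\pi_P$ and in the solid of $X'$.
\end{itemize}
Neither line lies in the grid of a tile. Indeed, if $a$ were the row through the puncture, then $b$ would meet a column of the tile in a double point, whose row is inner and misses $a$. Hence each tile has one or two points on each of $a,b$, and two on at least one of them.

\textbf{Case 1: $X_0$ has a double point $P$ on $a\cup b$,} say on $a$. By L2 no tile contains two points of $b$, and by L2 and $(\star)$ none contains two points of $a$. So $a\cup b\subset X_0\cup\{O\}$. Each line has two points in $X_0$, so L2 excludes $O$. This contradicts L3.

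\textbf{Case 2: only tiles occur, and a link $X$ has a double point $P$,} say on $a$. By L1 and $(\star)$, no other tile has two points of $a$. If $|X\cap a|=1$ and $s$ tiles occur, then $2s\leq k\leq s+1$, which is impossible. If $|X\cap a|=2$, then a line of $X$ through the second point meets $b$ in a double point. By symmetry no other tile has two points of $b$ either. So only $X$ occurs and $2k-1\leq4$, again impossible.

\textbf{Case 3: only standard tiles occur.} Lemma \ref{same} applies to any two of them: take $\ell=a$ or $\ell=b$ if both have two points on that line, and the line $PP'$ of $(\star)$ otherwise. So all the tiles lie in one solid \eqref{solid}, which contains $a$ and $b$. As $O$ is regular, $x\neq0$ on $a\cup b$. Thus the two lines have equations $y=\alpha x+\beta\bar x$ and $y=\alpha'x+\beta'\bar x$.

A tile with three points of $a\cup b$ provides a row and a column meeting both lines. A tile with four provides two rows and two columns of its grid, since $a$ and $b$ meet the same inner lines and only one row and one column are outer. Different tiles lie in disjoint faces.

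The values of $y/x$ on $a$ satisfy $N(z-\alpha)=N(\beta)$, and those on $b$ satisfy $N(z-\alpha')=N(\beta')$. For $\alpha\neq\alpha'$ these equations have at most two common solutions: their difference defines an affine $\GF(q)$-line of $F$, on which the first is quadratic. So three common rows force $\alpha=\alpha'$. Likewise three common columns force $\beta=\beta'$. As $a\neq b$, the tiles provide at most two rows, so they contain at most six points of $a\cup b$. Hence $q=2$. But then there is only one face $N(y)=cN(x)$, so only one tile, and $5=2k-1\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Take the cubes of Lemma \ref{cubes} and a regular point $O$. Tile each cube by Lemma \ref{one}, leaving out $O$, and let $I$ consist of the other points left out. By \eqref{cell} the tiles have at most $m$ lines in all, and $|I|$ is at most $k\leq3q/2$ times the number of cubes. Apply Propositions \ref{res} and \ref{lower}.
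\end{proof}

\section{Constructions}\label{cons}

To prove Theorem \ref{exact} we have to dispose of the set $I$. We first show that a cube remains tileable after the removal of a scattered set of the right size. Next we construct a cell $X_0$ that corrects the total number of points modulo $k^2-1$. Finally we use links to correct the number of points in each cube.

Put $Q=U^2$ and $A=U^8$. A \emph{brick} is a $26$-cube, written as $A\times Q\times A\times A$. Fixing the last of these four coordinates gives a \emph{slot}. Thus a brick has $k^8$ slots of $k^{18}$ points each. The idea of moving uncovered points in the next proof comes from Gruslys, Leader and Tan \cite{GLT}; here it is important that the dimension does not depend on $k$.

\begin{lemma}\label{brick}
If a subset $D$ of a brick has at most one point in each slot and $|D|\equiv1\pmod{k^2-1}$, then its complement in the brick is tileable.
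\end{lemma}
\begin{proof}
Let $A_1,A_2$ be cubes of even dimension, $a\in A_1$ and $T=(A_1\setminus\{a\})\times A_2$. Then $T$ is tileable by Lemma \ref{one}. So is $(T\cup\{(a,y')\})\setminus\{(x,y)\}$ for any $(x,y)\in T$ and $y'\in A_2$, being the disjoint union of
\[(A_1\setminus\{x\})\times\{y'\},\quad\{x\}\times(A_2\setminus\{y\}),\quad\{x'\}\times(A_2\setminus\{y'\})\ \ (x'\neq a,x).\]
Thus the task of tiling $A_1\times A_2$ reduces to that of tiling $\{a\}\times A_2$, and one omitted point of $T$ may be replaced in this reduction by any omitted point of $\{a\}\times A_2$.

If the first coordinates of the points of $D$ exhaust $A$, then each occurs once, and Lemma \ref{one} applies to each set $\{x\}\times Q\times A\times A$. Otherwise let $a\in A$ not occur. Choose $D'\subset A$ with $|D'|=|D|$ and $A\setminus D'$ tileable, by taking a point of $A$ and some tiles of a tiling of its complement. Fix a bijection $d\mapsto y_d$ from $D$ to $D'$, distinct $b,b'\in Q$, and $o\in A$. Let $z_d$ be the last coordinate of $d$.

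Apply the reduction in each slot, with $A_1=A$ and $A_2=Q\times A$. This leaves $\{a\}\times Q\times A\times A$ without the points $(a,b,y_d,z_d)$. Apply it again in each set $\{a\}\times Q\times\{y\}\times A$, with $A_1=Q$ and $A_2=A$. This leaves $\{(a,b')\}\times A\times A$ without the points $(a,b',y_d,o)$. That set is a copy of $\bigl(A\times(A\setminus\{o\})\bigr)\cup\bigl((A\setminus D')\times\{o\}\bigr)$, which is tileable.
\end{proof}

Put $w=(q+2)m-2(v-1)$, so that $0\leq w\leq q+1$.

\begin{proposition}\label{gadget}
In some projective space over $\GF(q)$ there is a (possibly empty) cell $X_0$ of waste $w$ that satisfies L3, $|X_0|\leq k^8$ and $|X_0|\equiv v-1\pmod{k^2-1}$.
\end{proposition}
\begin{proof}
We work with multisets of lines covering each point at most twice, and enlarge the space whenever necessary. The \emph{load} of a line is the number of its points that are covered once.

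Suppose that one or two rows of a grid $H$ belong to the multiset and the points of the other rows are uncovered. A \emph{switch} in $H$ is the following operation. For each of the other rows, add the lines of a tile which has that row as one of its lines and spans two new dimensions. The simple point on the row may be chosen freely. Then replace one copy of every row of $H$ by the columns of $H$. The replacement does not change how often a point is covered, so a switch increases the number of covered points by a multiple of $k^2-1$.

Choose $0\leq\sigma<2q$ with $\sigma\equiv-m\pmod{2q}$. As $w\equiv qm\pmod2$, the number $\tau=(\sigma q+w)/2$ is an integer. Start with $\sigma+\tau$ independent lines, $\sigma$ of them taken once and $\tau$ of them twice. Modulo $q(q+2)$ we have
\[\sigma+\tau=(q+2)(\sigma+m)/2-(v-1)\equiv-(v-1).\]
Since $q$ divides $v-1$, the number $(\sigma+\tau)k$ of covered points is congruent to $v-1$.

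\textbf{Round 1.} For each single line, switch in a grid that has it as a row and spans two new dimensions. Put the $q$ chosen simple points in different columns. We obtain $\sigma q$ pairwise disjoint lines of load $2$. The $2\tau$ copies of repeated lines have load $0$, and all other loads are $1$. Let $E_2$ be the span of the repeated lines and $E_1$ that of the others. These subspaces are disjoint.

\textbf{Round 2.} Assign to each line $\ell$ of load $2$ its own copy $\ell'$ of a repeated line, and switch in a grid with rows $\ell$ and $\ell'$. The other rows are indeed uncovered: they lie in $\langle E_1,E_2\rangle\setminus(E_1\cup E_2)$ and project from $E_2$ onto $\ell$, so they miss the other grids of this round. Put the $q-1$ chosen points in the $q-1$ columns that miss the two simple points of $\ell$. Now $2\tau-\sigma q=w$ lines have load $0$, and the rest have load $1$. The number of lines is $\sigma+2\tau+2q\cdot\sigma q^2\leq4q^4$. Let $E$ be their span.

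\textbf{Round 3.} For each of these lines, counted with multiplicity, switch in a grid that has it as a row and spans two new dimensions, so that no column gets two simple points. Let $E'$ be the span of $E$ and these grids, and let $X_0$ be the set of covered points. The lines are now distinct, $w$ of them have load $0$ and the rest have load $1$. Also $|X_0|\leq4q^4(k+q(k^2-1))\leq k^8$.

Below, grids and tiles are those of Round 3. Every line of the final set is either a column of a grid, with one point in $E$, or a line of a tile, with at most one point in $E'$. Three coplanar lines would form a triangle. A vertex outside $E'$ would put two sides, and hence the whole triangle, in one tile, which is impossible. So all sides are columns. But these meet only in $E$, where each has a single point. Thus $X_0$ is a cell.

Finally, let $a,b$ violate L3. The line joining points outside $E'$ of two different tiles has no third point in $X_0$. So a line contained in $X_0$ but not in $E'$ lies in one tile, and is a line of the cell. Hence $a,b\subset E'$. Similarly, if $a\not\subset E$, then $a$ is a row of a grid. A line of the tile attached to this row meets $a$ and has no other point in $E'$, so it misses $b$. Therefore $a,b\subset E$. Then a column through a point of $a$ misses $b$, a contradiction.
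\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We use $k\leq q^{8/5}$ repeatedly; in particular $v\geq k^{125}$. Apply \eqref{part} to $V$ with $d=\lfloor(n+1)/2\rfloor\geq100$, and call the resulting subspaces \emph{parts}. Each part has projective dimension at least $99$ and at most $vq^{-100}\leq vk^{-62}$ points.

\textbf{Step 1: placing $X_0$.} Take the cell of Proposition \ref{gadget} and a point $O$ outside its span. Let $Z$ consist of $O$ and the points of all planes spanned by three points of $X_0$. Then $|Z|\leq k^{27}$. Map the underlying vector space to $V$ by a uniformly random linear map. Vectors representing two distinct points have independent uniform images, which lie in a common part with probability at most $2k^{-62}$. So some linear map sends the points of $Z$ to points of pairwise distinct parts. It preserves collinearity and non-collinearity in $X_0$. Hence the image is again a cell of waste $w$ satisfying L3. We identify $X_0$, $O$ and $Z$ with their images.

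\textbf{Step 2: the bricks.} Apply Lemma \ref{cubes} to every part, making its point of $Z$, if there is one, regular. The sectors of all the parts form a good family. A part of dimension $n'\geq99$ has fewer than $2q^{n'/2+1}\leq q^{n'}k^{-29}$ cubes, so there are at most $vk^{-29}$ cubes in all.

Cut the cubes of dimension at least $26$ into bricks $B_1,\dots,B_s$ by fixing the surplus coordinates. Then $s\leq vk^{-26}$. The bricks contain $Z$, and at most $vk^{-4}$ points are outside them. Tile the smaller cubes by Lemma \ref{one}. This leaves at most $vk^{-28}$ \emph{stray} points.

\textbf{Step 3: the grids of the links.} For each $i<s$ choose $k^2-2$ pairs of \emph{terminals} $P\in B_i$, $P'\in B_{i+1}$ with $O\notin PP'$. We choose all terminals in distinct slots disjoint from $Z$, as a brick has $k^8$ slots and at most one point of $Z$. The lines $PP'$ and the stray points are called \emph{cores}. Their number $L$ is at most $(k^2-1)vk^{-26}$.

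For each core in turn we choose a grid that meets it exactly in its two terminals, or passes through it if it is a stray point. The points of the solid of this grid outside the core are called \emph{free}. We require the following.
\begin{itemize}
\item[(i)] The free points avoid $Z$, all cores, and the solids chosen earlier.
\item[(ii)] The free points of the grid lie in bricks, in slots that contain no point of $Z$, no terminal and no point of a grid chosen earlier in this step.
\item[(iii)] No line of the solid, other than the core, lies in a part.
\end{itemize}
Condition (i) forbids at most $k^{27}+k^3L\leq vk^{-21}$ points. Condition (ii) forbids at most $vk^{-4}+k^{18}(k^{27}+k^2L)\leq2vk^{-4}$ points.

Take any grid meeting the core as required, and apply a uniformly random invertible linear map that fixes every vector of the core. Each free point becomes uniformly distributed outside the core. A line of the solid other than the core is spanned by points $R,R'$ such that $R'$ is outside the span of $R$ and the core. Given the image of $R$, that of $R'$ is uniform outside a subspace of projective dimension at most two. So the line falls into a part with probability at most $2k^{-62}$. A solid has at most $k^3$ points and $k^4$ lines, so the probability that a condition fails is at most
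\[2\left(k^3\cdot k^{-21}+k^2\cdot2k^{-4}+k^4\cdot k^{-62}\right)<1.\]
Thus all the grids can be chosen. They are pairwise disjoint and miss $X_0$, $O$ and the tiles of Step 2. By (ii) and (iii), a slot contains at most one point of the union of $Z$ and these grids.

\textbf{Step 4: the punctures.} We turn these grids into links. A grid through a stray point is punctured at any other point. Each of the remaining grids is punctured at one of its two terminals. Let $D_i$ be the set of points of $B_i$ that belong to $X_0\cup\{O\}$ or to a link.

Of the grids assigned to $B_i$ and $B_{i+1}$, we may puncture any number from $0$ to $k^2-2$ in $B_i$, and this choice affects only $D_i$ and $D_{i+1}$. So for $i=1,\dots,s-1$ in turn we can arrange that $|D_i|\equiv1\pmod{k^2-1}$. Counting all the points modulo $k^2-1$ gives
\[v\equiv1+|X_0|+\sum_{i=1}^s(k^{26}-|D_i|).\]
Since $|X_0|\equiv v-1$, we get $|D_s|\equiv1$ as well. By Lemma \ref{brick}, each $B_i\setminus D_i$ is a disjoint union of standard tiles. We have now partitioned all points other than $O$ into cells of total waste $w$. By \eqref{cell} these cells have $(2(v-1)+w)/(q+2)=m$ lines.

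\textbf{Step 5: conditions L1 and L2.} The point $O$ is on no core and is not free, so it is in the solid of no link. Let $P$ be a double point of a link. A line of $\pi_P$ through $P$ meets the grid in $1$ or $k$ points, so it is not the core. By (iii) it is not in the solid of a standard tile. It contains a free point, which by (i) is in the solid of no other link. This proves L1.

A line in a plane spanned by three points of $X_0$ is contained in $Z$. Its points lie in distinct parts, so it is not in the solid of a standard tile. It contains no free point and no terminal, so it is not in the solid of a link. The plane misses $O$ by Step 1. This proves L2.

By Proposition \ref{res} with $I=\emptyset$, our $m$ lines form a resolving set. Proposition \ref{lower} shows that no smaller one exists.
\end{proof}

\end{document}
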